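\documentclass[12pt]{article}

\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Alt}{Alt}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathrm L}
\newcommand{\inv}{^{-1}}
\newcommand{\Der}{\overline{D([T]_1)}}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem*{rmq}{Remark}

\title{On sorting and topological generators in $\LL^1$ full groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Le Ma\^itre's theorem that the $\LL^1$ full group of an ergodic transformation $T$ is topologically finitely generated if and only if the closure of its derived group is, if and only if $T$ has finite entropy. The main point is that bubble sort, run along the orbits, converges in the $\LL^1$ metric to a power of $T$. The proof takes place entirely in the probability space and assumes no result about full groups.

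As a complement, we show that both groups have topological rank $2$ whenever the entropy is finite. This answers a question of Le Ma\^itre.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{\texorpdfstring{$\LL^1$}{L1} full groups and entropy}

A measure-preserving transformation can be studied through the groups of transformations which rearrange its orbits. If all rearrangements are allowed, one obtains Dye's full group, which is the same for all ergodic transformations. Le Ma\^itre \cite{LM18} discovered that the picture is very different when points may only travel a finite distance on average.

Throughout, $T$ is an invertible ergodic measure-preserving transformation of a non-atomic standard probability space $(X,\mu)$. In particular $T$ is aperiodic.

\begin{df}
The \textbf{$\LL^1$ full group} $[T]_1$ consists of the invertible measure-preserving transformations of the form $U(x)=T^{c_U(x)}(x)$ whose \textbf{cocycle} $c_U:X\to\Z$ is integrable. Its topology comes from the metric $d(U,V)=\int_X\abs{c_U-c_V}d\mu$. The closure $\Der$ of its derived group is the \textbf{derived $\LL^1$ full group}.
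\end{df}

A subset of a topological group \textbf{topologically generates} it if it generates a dense subgroup, and the least size of such a subset is the \textbf{topological rank}. Our purpose is to give a simple proof of the main result of \cite{LM18}.

\begin{thm}[Le Ma\^itre]\label{thm:main}
For every ergodic $T$, the following are equivalent:
\begin{enumerate}[(1)]
\item $[T]_1$ has finite topological rank;
\item $\Der$ has finite topological rank;
\item $T$ has finite entropy.
\end{enumerate}
\end{thm}

The original proof goes through topological dynamics. It realises $T$ as a minimal subshift \cite{Kri72} and applies Matui's theorem that the derived group of the topological full group is then finitely generated \cite{Mat06}. To get back to $[T]_1$, it needs two structure theorems. The first says that $\Der$ is topologically generated by involutions exchanging neighbouring points, and is proved using induced transformations and a method of Kittrell and Tsankov \cite{KT10}. The second says that $[T]_1$ is generated by $T$ and the periodic elements, and comes from Belinskaya's analysis of forward orbits \cite{Bel68}.

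The equivalence of (2) and (3) was later extended to actions of finitely generated groups \cite{LM21}, using the first structure theorem together with theorems of Seward and Nekrashevych. Derimay \cite{Der25} carried the second one over to non-singular transformations, again following Belinskaya.

\subsection{Sorting the orbits}

We replace both structure theorems by a sorting argument. An element of $[T]_1$ permutes every orbit, and its mean number of inversions is finite. Exchanging neighbours which are in the wrong order lowers this number by half the distance travelled in $[T]_1$. So bubble sort follows a path of finite length, and its limit preserves the order of the orbits, hence is a power of $T$. It follows that $\Der$ is topologically generated by $3$-cycles on consecutive points. A single commutator identity then produces all these $3$-cycles from a finite generating partition.

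That identity, and the idea of using it inductively on cylinder sets, are due to Matui \cite[Lem.~5.3]{Mat06}; see also \cite[Sec.~3]{GM15}. The easy implication (1)$\Rightarrow$(3) is proved as in \cite{LM18}. Counting inversions is of course classical for finite permutations, and our bound on their number is a crude analogue of an inequality of Diaconis and Graham \cite{DG77}. What is new in the proof is Section \ref{sec:sort}, which makes the topological model and the structure theory unnecessary. A purely ergodic-theoretic proof was asked for in \cite{LM18}.

Apart from basic ergodic theory, the only result we quote is the existence of finite generating partitions \cite{Kri70}. Any proof must involve a generator theorem, since topological generators of $[T]_1$ give rise to a generating partition of finite entropy.

The generators we obtain are explicit enough to be compressed into two.

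\begin{thm}\label{thm:two}
If $T$ is ergodic and has finite entropy, then $[T]_1$ and $\Der$ both have topological rank $2$.
\end{thm}

This answers a question from the last section of \cite{LM18}. For $[T]_1$ the result was known for irrational rotations \cite{LM18} and more generally for rank one transformations \cite{LM21}. To our knowledge the general case is new.

\subsection{Outline}

Section \ref{sec:prelim} sets up notation and proves the basic facts that we need. Section \ref{sec:sort} contains the sorting argument, and the proof of Theorem \ref{thm:main} is completed in Section \ref{sec:entropy}. Section \ref{sec:further}, which is not needed for Theorem \ref{thm:main}, proves Theorem \ref{thm:two}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic ergodic theory}

All sets are Borel and null sets are neglected. Each orbit is ordered like $\Z$: we write $x<y$ when $y=T^nx$ for some $n\geq1$. Our convention for commutators is $[g,h]=ghg\inv h\inv$.

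A countable partition $\mathcal P$ is \textbf{generating} if its $T$-translates generate the Borel $\sigma$-algebra up to null sets. Its entropy is $H(\mathcal P)=-\sum_{P\in\mathcal P}\mu(P)\ln\mu(P)$. We use two classical theorems, for which one may consult \cite{Dow11}.
\begin{itemize}
\item (Kolmogorov--Sinai) If $\mathcal P$ is generating, the entropy of $T$ is at most $H(\mathcal P)$.
\item (Krieger \cite{Kri70}) An ergodic transformation of finite entropy has a finite generating partition.
\end{itemize}

\begin{df}
A set $A$ is \textbf{$n$-sparse} if $A,TA,\dots,T^{n-1}A$ are pairwise disjoint.
\end{df}

\begin{lem}\label{lem:sparse}
Let $n\geq 1$. Every non-null set contains a non-null $n$-sparse set. Moreover there is an $n$-sparse set $B$ such that $X=\bigcup_{\abs i<n}T^iB$. In particular $X$ has a finite partition into $n$-sparse sets.
\end{lem}

\begin{proof}
Rokhlin's lemma provides a non-null $n$-sparse set. Its translates are $n$-sparse and cover $X$ by ergodicity, whence the first claim. By exhaustion there is an $n$-sparse set $B$ which is maximal up to null sets. If the complement of $\bigcup_{\abs i<n}T^iB$ were non-null, we could add a non-null $n$-sparse subset of it to $B$, contradicting maximality.
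\end{proof}

\subsection{The \texorpdfstring{$\LL^1$}{L1} metric}

Put $\norm U=\int_X\abs{c_U}d\mu$. The cocycle identity $c_{UV}=c_U\circ V+c_V$ shows that $\norm\cdot$ is symmetric and subadditive, and that $d(U,V)=\norm{UV\inv}$. The next lemma is known \cite{LM18}; we prove it to keep the paper self-contained.

\begin{lem}\label{lem:metric}
$[T]_1$ is a topological group. If $\sum_n d(U_n,U_{n+1})<\infty$, then $(U_n)$ converges to some $V\in[T]_1$, and for almost every $x$ we have $U_n\inv x=V\inv x$ for all large $n$.
\end{lem}

\begin{proof}
For the first claim it is enough that conjugation by each $V$ be continuous at the identity. The function $c_{VUV\inv}\circ V=c_V\circ U+c_U-c_V$ vanishes outside $\supp U=\{x:Ux\neq x\}$, a $U$-invariant set of measure at most $\norm U$. So $\norm{VUV\inv}\leq\norm U+2\int_{\supp U}\abs{c_V}d\mu$, which tends to $0$ with $\norm U$.

For the second, the sets $\{U_n\neq U_{n+1}\}$ and $\{U_n\inv\neq U_{n+1}\inv\}$ have the same measure, which is at most $d(U_n,U_{n+1})$. By Borel--Cantelli, $U_nx$ and $U_n\inv x$ are almost surely eventually constant. Their limits define mutually inverse maps $V$ and $V\inv$, which preserve $\mu$ because they are piecewise powers of $T$. The sequence $(c_{U_n})$ is Cauchy in $\LL^1$ and tends to $c_V$ almost everywhere, hence in $\LL^1$.
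\end{proof}

\subsection{Permutations of towers}

Let $A$ be $n$-sparse and let $\sigma$ be a permutation of $\{0,\dots,n-1\}$. Define $\sigma_A\in[T]_1$ by
$$\sigma_A(T^ix)=T^{\sigma(i)}x\qquad(x\in A,\ 0\leq i<n),$$
all other points being fixed. Then $\sigma\mapsto\sigma_A$ is a homomorphism and $T\sigma_AT\inv=\sigma_{TA}$. If $A$ and $B$ are subsets of a common $n$-sparse set $P$, then by looking at each column $\{x,\dots,T^{n-1}x\}$, $x\in P$, we see that
\begin{equation}\label{eq:rules}
\sigma_{A\sqcup B}=\sigma_A\sigma_B\ \text{ if }A\cap B=\emptyset,\qquad
[\sigma_A,\tau_B]=[\sigma,\tau]_{A\cap B},
\end{equation}
and that $d(\sigma_A,\sigma_B)\leq n^2\mu(A\bigtriangleup B)$. So $\sigma_A$ depends continuously on $A\subseteq P$. We are mainly interested in the \textbf{swap} $s_A=(0\;1)_A$, whose norm is $2\mu(A)$, and in the \textbf{$3$-cycle}
$$\gamma_A=(0\;1\;2)_A=s_As_{TA}=[s_A,T].$$

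\section{The derived \texorpdfstring{$\LL^1$}{L1} full group is topologically generated by 3-cycles}\label{sec:sort}

Let $N$ be the closed subgroup of $[T]_1$ generated by the $\gamma_A$, where $A$ ranges over the $5$-sparse sets. It is normalised by $T$, and it is contained in $\Der$ since each $\gamma_A$ is a commutator. We first check that it contains the swaps.

\begin{lem}\label{lem:swap}
If $A$ is $5$-sparse, then $s_A\in N$.
\end{lem}

\begin{proof}
Call $E\subseteq A$ \emph{paired} if $E=C\sqcup T^nC$ for some $C$ and some $n\geq1$. Since swaps are involutions, telescoping gives
$$s_E=s_Cs_{T^nC}=\gamma_C\gamma_{TC}\cdots\gamma_{T^{n-1}C}\in N.$$
Every non-null $Y\subseteq A$ contains a non-null paired set. Indeed $Y\cap T^{-n}Y$ is non-null for some $n\geq1$ by Poincar\'e recurrence, and we can take for $C$ a non-null $(n+1)$-sparse subset of it. So a maximal family $E_1,E_2,\dots$ of disjoint non-null paired sets covers $A$, and $s_A=\lim_k s_{E_1}\cdots s_{E_k}\in N$.
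\end{proof}

We now come to the sorting argument.

\begin{prop}\label{prop:sort}
For every $U\in[T]_1$ there is $m\in\Z$ such that $U\in NT^m$.
\end{prop}

\begin{proof}
An \textbf{inversion} of $U$ is a pair $x<y$ such that $Ux>Uy$. Let
$$\ell(U)=\int_X\#\{y>x: Uy<Ux\}\,d\mu(x).$$
If $(x,T^nx)$ is an inversion then $c_U(x)-c_U(T^nx)>n$, so $\abs{c_U}$ exceeds $n/2$ at $x$ or at $T^nx$. Hence
$$\ell(U)\leq\sum_{n\geq1}2\mu\big(\{2\abs{c_U}>n\}\big)\leq4\norm U<\infty.$$

Let $\Des(U)=\{z: U\inv Tz<U\inv z\}$, and let $A\subseteq\Des(U)$ be $5$-sparse. The swap $s_A$ reverses the order of the pairs $\{z,Tz\}$ with $z\in A$, and of no other pair. So the inversions of $s_AU$ are those of $U$, with the inversions $(U\inv Tz,U\inv z)$, $z\in A$, removed. The integrand defining $\ell$ thus drops by $1$ on $U\inv TA$ and is unchanged elsewhere:
\begin{equation}\label{eq:drop}
\ell(s_AU)=\ell(U)-\mu(A).
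\end{equation}

Fix a partition of $X$ into finitely many $5$-sparse sets, say $k$ of them. Starting from $U_0=U$, let $A_n$ be a piece of largest measure of the partition induced on $\Des(U_n)$, and put $U_{n+1}=s_{A_n}U_n$. As $\ell\geq0$, equation \eqref{eq:drop} yields $\sum_n\mu(A_n)\leq\ell(U)<\infty$. Since $d(U_n,U_{n+1})=2\mu(A_n)$, Lemma \ref{lem:metric} shows that $(U_n)$ has a limit $V$. By Lemma \ref{lem:swap}, $V$ belongs to the closed coset $NU$.

By Lemma \ref{lem:metric} again, almost every point of $\Des(V)$ is in $\Des(U_n)$ for all large $n$. But $\mu(\Des(U_n))\leq k\mu(A_n)\to0$, so $\Des(V)$ is null. Thus $V\inv$ is an increasing bijection of almost every orbit, that is, a translation. So $c_V$ is $T$-invariant, and by ergodicity $V=T^m$ for some $m\in\Z$.
\end{proof}

\begin{thm}\label{thm:structure}
We have $\Der=N$, and $[T]_1$ is generated by $\Der$ and $T$.
\end{thm}

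\begin{proof}
By the proposition, $N$ and $T$ generate $[T]_1$. Since $T$ normalises $N$, the closed subgroup $N$ is normal with cyclic quotient, so it contains $\Der$. The other inclusion was noted above.
\end{proof}

\begin{rmq}
The index map $U\mapsto\int_Xc_U\,d\mu$ is a continuous homomorphism which takes the value $m$ on $NT^m$. So we have also recovered the result of \cite{LM18} that it is integer-valued with kernel $\Der$.
\end{rmq}

\section{Entropy and finiteness of the topological rank}\label{sec:entropy}

\begin{prop}\label{prop:fg}
Let $\mathcal P$ be a finite generating partition into $5$-sparse sets, and let $\mathcal P_n=\bigvee_{\abs i\leq n}T^i\mathcal P$. Then the $3$-cycles $\gamma_Q$, $Q\in\mathcal P_1$, topologically generate $\Der$.
\end{prop}

\begin{proof}
Let $K\leq N$ be the closed group they generate. If $E$ and $F$ are subsets of the same atom of $\mathcal P$, then \eqref{eq:rules} gives Matui's identity
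$$[\gamma_{TF},\gamma_{T\inv E}\inv]=\big[(2\;3\;4)_{T\inv F},(0\;2\;1)_{T\inv E}\big]=(1\;2\;3)_{T\inv(E\cap F)}=\gamma_{E\cap F}.$$
For $n\geq1$, an atom $\bigcap_{\abs i\leq n+1}T^iP_i$ of $\mathcal P_{n+1}$ is the intersection of
$$E=\bigcap_{i=-n+1}^{n+1}T^iP_i\qquad\text{and}\qquad F=\bigcap_{i=-n-1}^{n-1}T^iP_i.$$
Both sets lie in $P_0$, while $T\inv E$ and $TF$ are atoms of $\mathcal P_n$. By induction, $\gamma_Q\in K$ for all $n\geq 1$ and all $Q\in\mathcal P_n$.

Now let $A$ be $5$-sparse and let $P\in\mathcal P$. Since $\mathcal P$ is generating, $A\cap P$ is a limit of unions of atoms of $\mathcal P_n$ contained in $P$. By \eqref{eq:rules} and continuity, $\gamma_{A\cap P}\in K$. So $\gamma_A=\prod_{P\in\mathcal P}\gamma_{A\cap P}\in K$, and $K=N=\Der$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(3)$\Rightarrow$(2): Take a finite generating partition, refine it into $5$-sparse sets by Lemma \ref{lem:sparse}, and apply Proposition \ref{prop:fg}.

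(2)$\Rightarrow$(1): By Theorem \ref{thm:structure} it suffices to add $T$ to the generators.

(1)$\Rightarrow$(3): Suppose that $U_1,\dots,U_k$ topologically generate $[T]_1$, and let $\mathcal Q$ be the join of the partitions of $X$ into the level sets of $c_{U_1},\dots,c_{U_k}$. Applying the inequality $-p\ln p\leq\abs np+e^{-\abs n}$ to $p=\mu(\{c_{U_i}=n\})$ and summing, we get
$$H(\mathcal Q)\leq\sum_{i=1}^k\Big(\norm{U_i}+\sum_{n\in\Z}e^{-\abs n}\Big)<\infty.$$
Let $\mathcal F$ be the $\sigma$-algebra generated by the translates of $\mathcal Q$ and the null sets. We have $c_{UV}=c_U\circ T^n+n$ on $\{c_V=n\}$, and $c_{U\inv}=-n$ on $T^n\{c_U=n\}$. So the elements of $[T]_1$ with an $\mathcal F$-measurable cocycle form a subgroup. This subgroup is closed and contains every $U_i$, hence it is all of $[T]_1$. In particular every $2$-sparse set $A=\{c_{s_A}=1\}$ is in $\mathcal F$. Every set is a finite union of $2$-sparse sets, so $\mathcal Q$ is generating, and $T$ has finite entropy by the Kolmogorov--Sinai theorem.
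\end{proof}

\section{Further remarks: two generators suffice}\label{sec:further}

A tower of height $n$ carries exponentially many names but factorially many permutations, so a single element of $[T]_1$ can record all the names. To read them back we use the following special case of a lemma of P.~Hall \cite{Hal36}.

\begin{lem}\label{lem:hall}
Let $f_1,\dots,f_m$ be distinct elements of a non-abelian finite simple group $F$. Then $F^m$ is generated by $(f_1,\dots,f_m)$ and the diagonal subgroup.
\end{lem}

\begin{proof}
Let $L$ be the subgroup they generate. Fix $j$, and let $\pi:L\to F$ be the $j$-th projection, which is onto. For $i\neq j$ let $L_i$ be the kernel of the $i$-th projection. Then $\pi(L_i)$ is normal in $F$ and contains $f_jf_i\inv\neq1$, so it equals $F$. If two normal subgroups of $L$ project onto $F$ then so does their intersection, because it contains their commutators and $F$ is perfect. Hence $\pi(\bigcap_{i\neq j}L_i)=F$, which means that $L$ contains the $j$-th factor.
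\end{proof}

We also merge disjointly supported elements of coprime orders into one generator, a device used for full groups in \cite{LM14}.

\begin{proof}[Proof of Theorem \ref{thm:two}]
Neither group is abelian, so both have topological rank at least $2$. By Proposition \ref{prop:fg} there is a partition $\mathcal Q$ of $X$ into finitely many $5$-sparse sets, say $q$ of them, such that the $\gamma_Q$, $Q\in\mathcal Q$, topologically generate $\Der$. Choose $n=4r+8$ with $r\geq 1$ so large that $(2r)!\geq nq^{2n}$.

Let $B$ be the $n$-sparse set from Lemma \ref{lem:sparse}. Its return time $h$ satisfies $n\leq h<2n$. Partition $B$ into non-null sets $B_1,\dots,B_m$ according to the value $h_j$ of $h(x)$ and the atoms of $\mathcal Q$ containing $x,Tx,\dots,T^{h_j-1}x$. Then $m\leq nq^{2n}$, and the \emph{levels} $T^iB_j$, $0\leq i<h_j$, form a partition of $X$ refining $\mathcal Q$. By \eqref{eq:rules}, the $3$-cycles $\gamma_{T^iB_j}$ associated to the levels topologically generate $\Der$.

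The set $\{5,\dots,n-4\}$ has $4r$ points, and each bijection from its first half to its second half defines an even involution. So it supports $m$ distinct even involutions $\tau_1,\dots,\tau_m$. Put
$$\alpha=(0\;1\;2\;3\;4)_{T^{-3}B},\qquad\beta=\gamma_{T^2B},\qquad\tau=\prod_{j=1}^m(\tau_j)_{B_j}.$$
These elements have disjoint supports and orders $5$, $3$ and $2$, so each of them is a power of $U=\alpha\beta\tau$. Put also $R=\prod_{j}(0\;1\;\cdots\;h_j-1)_{B_j}$. Both $U$ and $R$ are products of swaps $s_A$ with $A$ $5$-sparse, so they belong to $\Der$ by Lemma \ref{lem:swap}.

Let $S$ be either $R$ or $T$, and let $K$ be the closed group generated by $S$ and $U$. By Theorem \ref{thm:structure}, it remains to show in both cases that $K$ contains the $3$-cycles of all the levels. Since $S$ agrees with $T$ outside the top levels,
\begin{equation}\label{eq:shift}
S\gamma_{T^iB_j}S\inv=\gamma_{T^{i+1}B_j}\qquad(0\leq i\leq h_j-4).
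\end{equation}
Conjugating $\beta$ by powers of $S$, we get $\gamma_{T^iB}\in K$ for $0\leq i\leq n-3$. The cycles $(i\;\,i+1\;\,i+2)$ generate the alternating group $\Alt(n)$, so $\sigma_B\in K$ for all $\sigma\in\Alt(n)$. Thus, under the embedding $(\sigma_j)_j\mapsto\prod_j(\sigma_j)_{B_j}$ of $\Alt(n)^m$ in $[T]_1$, the group $K$ contains the diagonal as well as $(\tau_1,\dots,\tau_m)$. By Lemma \ref{lem:hall} it contains every $\gamma_{B_j}$.

By \eqref{eq:shift}, $\gamma_{T^iB_j}\in K$ for $0\leq i\leq h_j-3$. Finally $C=T^{h_j-3}B_j$ is a subset of $T^{-3}B$, so $\alpha\gamma_C\alpha\inv=\gamma_{TC}$ and $\alpha^2\gamma_C\alpha^{-2}=\gamma_{T^2C}$, which accounts for the last two levels. So $R$ and $U$ topologically generate $\Der$, while $T$ and $U$ topologically generate $[T]_1$.
\end{proof}

\end{document}
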